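\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsthm}
\usepackage{times,amssymb,amsmath,amsfonts}
\usepackage[noadjust]{cite}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Sp}

\begin{document}
\title{The Dual Distance of Narrow-Sense BCH Codes\\ Beyond the Carlitz--Uchiyama Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
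The weights in the dual of a BCH code govern the weight distribution of the code itself. For primitive codes of length $n$, the Carlitz--Uchiyama bound shows that the dual distance is linear in $n$ while the designed distance $\delta$ stays below about $\sqrt n$, and it says nothing beyond that point. We pass this barrier. Consider the narrow-sense BCH code over $\Fq$ of length $n=\frac{q^m-1}{\lambda}$, and write $\delta-1=nq^{-\epsilon m}$.
\begin{itemize}
\item[(i)] Its dual distance is at least $c(\epsilon)n$, where $c(\epsilon)>0$ is independent of $q$, $m$ and $\lambda$.
\item[(ii)] For fixed $q$, the relative dual distance is at least $\exp(-O(\epsilon^{-1}\log^2(2/\epsilon)))$. For $\lambda\mid q-1$ and $\delta\le n/q$, this exponent is optimal up to the logarithmic factors. At these lengths, the dual distance is linear if and only if $\delta\le n^{1-\Omega(1)}$.
\item[(iii)] Whenever $\epsilon$ is bounded below, the weight distribution of the code is asymptotically binomial, and its dual can be decoded from a constant fraction of errors in polynomial time.
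\end{itemize}
The proofs are elementary. They also extend the BCH bound to cyclic codes whose nonzeros lie in several short arithmetic progressions.
\end{abstract}

\noindent{\it Keywords: Cyclic codes, BCH codes, Dual distance, Carlitz--Uchiyama bound, Weight distribution}

\section{Introduction}\label{sec1}

\subsection{Background}

Let $q$ be a power of a prime $p$, and let $n\ge2$ be coprime to $q$. Put $m=\ord_n(q)$ and $\lambda=(q^m-1)/n$, and let $U\subseteq\Fqm$ be the group of $n$-th roots of unity. We index the coordinates of a word of length $n$ by $U$. For $2\le\delta\le n$, the narrow-sense BCH code with designed distance $\delta$ is
\[
\cC=\cC_{(q,m,\lambda,\delta)}=\Big\{(c_x)_{x\in U}\in\Fq^n:\ \sum_{x\in U}c_xx^a=0\ \text{ for }1\le a\le\delta-1\Big\}.
\]
We write $d^\perp$ for the minimum distance of $\cC^\perp$.

The words of $\cC^\perp$ are traces of polynomials $f$ of degree less than $\delta$. A lower bound on $d^\perp$ is therefore an upper bound on the number of rational points of the curves $y^q-y=f(x^\lambda)$. Through the MacWilliams identities, it is also the standard route to the weight distribution of $\cC$.

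\subsection{Known Results}

Exact weight distributions of BCH codes are available only for special parameters. For $\lambda\mid q-1$, Zhu, Sun and Kai \cite{zhu} found the dimension of $\cC$ for designed distances up to the order of $\sqrt n$. For $\lambda=2$ and $\lambda=q-1$, they also found weight distributions at some of the largest designed distances. The results closest to the present paper fall into two groups.

\begin{itemize}
\item[(i)] The dual distance. Carlitz and Uchiyama \cite{cu} deduced their bound from Weil's theorem on curves in 1957. It becomes trivial when $\delta$ passes the order of $\sqrt n$. Sidel'nikov's bound holds for all $\delta$, but has order $n/\delta$. Both are shown in Table \ref{tab1}. Further bounds in the range where Weil's theorem fails were given by Levy-dit-Vehel \cite{ldv}, Augot and Levy-dit-Vehel \cite{al}, Voloch \cite{voloch}, and Gong, Ding and Li \cite{gdl}. Kaufman and Lovett \cite{kl} extended Weil's bound to polynomials with a few additional terms of high degree and special form. We know of no earlier bound that is linear in $n$ when $\delta=n^{1/2+\eta}$, for any fixed $\eta>0$.
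\item[(ii)] Weight distribution and decoding. Sidel'nikov \cite{sid}, Kasami, Fujiwara and Lin \cite{kfl}, and Krasikov and Litsyn \cite{krl} proved binomial approximations to the weight distribution of binary primitive BCH codes. These rest on the Carlitz--Uchiyama bound and share its restriction on $\delta$. Kopparty \cite{kop} recently gave a polynomial-time decoder that corrects a constant fraction of errors in binary dual BCH codes with $\delta=o(\sqrt n)$.
\end{itemize}

\begin{table}[ht]
\renewcommand\arraystretch{1.4}
\caption{LOWER BOUNDS ON $d^\perp$ FOR $q=2$, $n=2^m-1$ AND $\delta=2t+1$}\label{tab1}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\delta$ & Lower bound & Reference\\
\hline
$\delta\lesssim\sqrt n$ & $2^{m-1}-(t-1)2^{m/2}$ & \cite{cu}, \cite[Ch. 9]{ms}\\
\hline
all $\delta$ & $2^{m-1-\lfloor\log_2(2t-1)\rfloor}$ & Sidel'nikov, see \cite[Ch. 9]{ms}\\
\hline
$\delta\le n^{1-\Omega(1)}$ & $\Omega(n)$ & Theorem \ref{th2}\\
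\hline
$\delta\le n/(\log n)^{\omega(1)}$ & $n^{1-o(1)}$ & Corollary \ref{cor1}\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{The contribution of this paper}

Define $\epsilon\in(0,1)$ and the integer $K\ge3$ by
\begin{equation}\label{eq1}
\delta-1=nq^{-\epsilon m},\qquad K=\lceil 2/\epsilon\rceil .
\end{equation}
In the primitive case $\delta$ is about $n^{1-\epsilon}$, and the Carlitz--Uchiyama bound covers $\epsilon>\frac12$. We prove the following.
\begin{itemize}
\item[(i)] For all $q$, $n$ and $\delta$, we have $d^\perp\ge(5K)^{-K^2}n$ (Theorem \ref{th2}). This follows from a bound for cyclic codes over any field whose nonzeros are covered by $K$ short arithmetic progressions (Theorem \ref{th1}).
\item[(ii)] We also have $d^\perp\ge(3pK^2)^{-7K\ln K}n$ (Theorem \ref{th3}). For fixed $q$, $\lambda\mid q-1$ and $\delta\le n/q$, this and an upper bound (Theorem \ref{th4}) give
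\[
\Omega(K)-O(1)\le\log\frac{n}{d^\perp}\le O(K\log^2K).
\]
So the threshold for linear dual distance is $\delta=n^{1-\Omega(1)}$.
\item[(iii)] For fixed $q$ and $\epsilon$, the weight distribution of $\cC$ and of each of its cosets is binomial up to an exponentially small relative error, apart from $O(\delta\log n)$ weights at either end (Theorem \ref{th5}). Moreover, $\Omega(n)$ errors in $\cC^\perp$ can be corrected with $O(n^3)$ field operations (Theorem \ref{th6}).
\end{itemize}
The constants are explicit but very small, so the results are of asymptotic interest.

The method is to lift a word of $\cC^\perp$ to the grid $U^K$. There it becomes a sum of $K$ functions, the $i$-th of which has low degree in the $i$-th variable. If the word has small weight, there are many polynomial relations on its support. We use them to remove the summands one after another while keeping the sum nonzero, which is absurd.

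Such sums form the dual of a tensor product of Reed--Solomon codes. The case of two variables was treated by Polishchuk and Spielman \cite{ps}. More variables have been studied under the name of product expansion, recently for special grids with unequal sides \cite{bln,chlt,gj}. Kalachev \cite{kal} used a lift of the same kind in the opposite direction, to show that three Reed--Solomon codes of rate $\frac13$ need not be product expanding. Our proofs use none of these results. The choice between a sum and an intersection of subspaces in Section \ref{sec4} is analogous to Ar{\i}kan's polarization step \cite{ari}.

Section \ref{sec2} describes the lift. Section \ref{sec3} proves the linear bound, and Section \ref{sec4} determines its dependence on $\epsilon$ up to logarithmic factors. Section \ref{sec5} contains the applications, and Section \ref{sec6} lists what remains open.

\section{Preliminaries}\label{sec2}

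For integers $a<b$, let $[a,b)=\{a,\dots,b-1\}$. Put $[k]=\{1,\dots,k\}$, and let $[a]_n$ be the residue of $a$ modulo $n$ that lies in $[0,n)$.

Let $\ff$ be a field whose group $U$ of $n$-th roots of unity has order $n$. For BCH codes we take $\ff=\Fqm$. A function $F:U\to\ff$ has a unique expansion $F(x)=\sum_{a\in\ZZ_n}F_ax^a$. Its \emph{spectrum} is $\Spec(F)=\{a:F_a\ne0\}$, and $\wt(F)$ is the size of its support.

Let $\Tr$ be the trace from $\Fqm$ to $\Fq$. Let $\cT$ be the space of functions $x\mapsto\Tr(f(x))$ on $U$, where $f\in\Fqm[x]$ has degree at most $\delta-1$. The next lemma is a case of Delsarte's theorem.

\begin{lemma}\cite{del}\label{l1}
The code $\cC^\perp$ consists of the functions $\Tr(f(x))$ on $U$ with $\deg f\le\delta-1$ and $f(0)=0$. In particular, $\cC^\perp\subseteq\cT$.
\end{lemma}

With $K$ as in (\ref{eq1}), put
\[
q^m=p^M,\qquad \Theta=p^{M/K},\qquad \nu_i=\lfloor iM/K\rfloor\quad(i\ge0).
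\]
Then $\nu_{i+K}=\nu_i+M$, and $q^{\epsilon m}\ge\Theta^2$.

\begin{lemma}\label{l2}
If $F\in\cT$ and $a\in\Spec(F)$, then $[p^{\nu_i}a]_n<n/\Theta$ for some $i\in[K]$.
\end{lemma}

\begin{IEEEproof}
Since $p^M\equiv1\pmod n$, we have $p^ja\equiv a'\pmod n$ for some $1\le j\le M$ and $0\le a'\le\delta-1$. Let $i\in[K]$ be least with $\nu_i\ge j$. Then $(i-1)M/K<j$, so $0\le\nu_i-j<M/K$. Hence $[p^{\nu_i}a]_n\le p^{\nu_i-j}a'<\Theta(\delta-1)\le n/\Theta$.
\end{IEEEproof}

The monomials $y^v=y_1^{v_1}\cdots y_k^{v_k}$ with $v\in[0,n)^k$ form a basis of the functions $U^k\to\ff$. For $T\subseteq[k]$ and an integer $e\ge1$, define
\[
\cD(T,e)=\operatorname{span}\{y^v:\ v\in[0,n)^k,\ v_i<e\text{ for some }i\in T\}.
\]
Note that $\cD(\emptyset,e)=0$. A \emph{line} is a subset of $U^k$ obtained by fixing all coordinates but one.

\begin{lemma}\label{l3}
Let $g_1,\dots,g_k$ be coprime to $n$, let $u\in\ZZ^k$, and put $\pi(y)=y_1^{g_1}\cdots y_k^{g_k}$. Suppose that every $a\in\Spec(F)$ satisfies $[g_ia-u_i]_n<e$ for some $i$. Then $G(y)=y^{-u}F(\pi(y))$ lies in $\cD([k],e)$. Moreover, every line contains exactly $\wt(F)$ points of the support of $G$.
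\end{lemma}

\begin{IEEEproof}
We have $G=\sum_aF_a\prod_iy_i^{g_ia-u_i}$, and $\pi$ maps each line bijectively onto $U$.
\end{IEEEproof}

For $S\subseteq U^k$ and a finite set $X\subseteq\ZZ^k$, let $V_S(X)\subseteq\ff^S$ be the span of the restrictions to $S$ of the monomials $y^v$ with $v\in X$. We also need the Schwartz--Zippel lemma.

\begin{lemma}\cite{sch}\label{l4}
A nonzero polynomial in $k$ variables of total degree $d$ has at most $dn^{k-1}$ zeros in $U^k$.
\end{lemma}

\section{A linear lower bound on the dual distance}\label{sec3}

We remove summands by multiplying by a function that has several polynomial representations with well separated exponents.

Let $S\subseteq U^k$ and $J\subseteq[k]$, and let $e,t$ be positive integers. A function $B\in\ff^S$ is a \emph{$(J,e,t)$-separator} if there are sets $X_i^0,X_i^1\subseteq[0,t)$, for $i\in[k]$, such that
\begin{itemize}
\item[(a)] $x'-x\ge e$ whenever $i\in J$, $x\in X_i^0$ and $x'\in X_i^1$;
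\item[(b)] $B\in V_S(X_1^{\xi_1}\times\dots\times X_k^{\xi_k})$ for every $\xi\in\{0,1\}^k$.
\end{itemize}
If $G:U^k\to\ff$ vanishes outside $S$, we regard $BG$ as a function on $U^k$ that also vanishes outside $S$.

\begin{lemma}\label{l5}
Let $G\in\cD(T,e)$ vanish outside $S$, and let $B\in\ff^S$ be a $(J,e,t)$-separator. If $e+t\le n$, then $BG\in\cD(T\setminus J,e+t)$.
\end{lemma}

\begin{IEEEproof}
Let $y^v$, with $v\in[0,n)^k$, occur in $BG$. For $i\in J$, the sets $[0,e)+X_i^0$ and $[0,e)+X_i^1$ are disjoint by (a). So we can choose $\xi$ with
\begin{equation}\label{eq2}
v_i\notin[0,e)+X_i^{\xi_i}\quad\text{for all }i\in J.
\end{equation}
By (b), there is a polynomial $P$ with exponents in $\prod_iX_i^{\xi_i}$ such that $BG=PG$ on all of $U^k$. Hence $v\equiv v'+v''\pmod n$, where $y^{v'}$ occurs in $G$ and $y^{v''}$ occurs in $P$.

Take $i\in T$ with $v_i'<e$. Then $0\le v_i'+v_i''<e+t\le n$, so $v_i=v_i'+v_i''$. Thus $v_i<e+t$, and $i\notin J$ by (\ref{eq2}).
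\end{IEEEproof}

Separators will come from the following inequality.

\begin{lemma}\label{l6}
Let $W$ be a subspace of $\ff^S$, let $z\in\ff^S$ be nowhere zero, and let $N\ge2$. Put
\[
W^+=\sum_{l=0}^{N-1}z^lW,\qquad W^-=W\cap\sum_{l=1}^{N-1}z^lW.
\]
Then $\dim W^+\ge N(\dim W-\dim W^-)$.
\end{lemma}

\begin{IEEEproof}
Write $W=W^-\oplus W'$. Suppose that $\sum_{l=0}^{N-1}z^lw_l=0$ with $w_l\in W'$ not all zero, and let $j$ be least with $w_j\ne0$. Dividing by $z^j$ shows that $w_j\in W^-$, a contradiction. So the sum of the $N$ spaces $z^lW'$ is direct.
\end{IEEEproof}

\begin{lemma}\label{l7}
Let $k\ge1$ and $\kappa_k=\prod_{j=1}^k(4j+3)$. Let $G\in\cD([k],e)$ be a nonzero function on $U^k$, where $\kappa_ke\le n$. Then some line contains at least $n(e/n)^k$ points of the support of $G$.
\end{lemma}

\begin{IEEEproof}
We use induction on $k$. Let $S$ be the support of $G$. If $|S|\ge e^k$, the claim follows by averaging over $n^{k-1}$ parallel lines. So assume that $|S|<e^k$. Then some nonzero polynomial $A$ with exponents in $[0,e)^k$ vanishes on $S$. Let $u$ be its lexicographically largest exponent.

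Put $t=(4k+2)e$ and $W_i=V_S(\{v\in[0,t)^k:v_i<e\})$. For $v\in[e,t-e)^k$, the relation $y^{v-u}A=0$ expresses $y^v$ on $S$ through lexicographically smaller monomials with exponents in $[0,t)^k$. Repeating this reduction gives
\begin{equation}\label{eq3}
V_S([0,t)^k)=\sum_{i=1}^k\big(W_i+y_i^{t-e}W_i\big).
\end{equation}
Choose $i$ so that $W=W_i$ has the largest dimension. This dimension is positive because $S\ne\emptyset$.

Apply Lemma \ref{l6} with $z=y_i^{2e}$ and $N=2k+1$. Since $W^+\subseteq V_S([0,t)^k)$, equation (\ref{eq3}) gives $\dim W^+\le2k\dim W$. Hence $W^-$ contains a nonzero function $B$. It is an $(\{i\},e,t)$-separator, with $X_i^0=[0,e)$, $X_i^1=[2e,t)$, and all other sets equal to $[0,t)$.

Put $e'=e+t=(4k+3)e\le n$. The function $BG$ is nonzero, because $G$ has no zero in $S$. By Lemma \ref{l5}, it lies in $\cD([k]\setminus\{i\},e')$. For $k=1$ this is impossible, which settles the base case.

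For $k\ge2$, fix a value of $y_i$ at which $BG$ does not vanish identically. This gives a nonzero function on $U^{k-1}$ in $\cD([k-1],e')$, and $\kappa_{k-1}e'=\kappa_ke\le n$. By induction, some line contains at least $n(e'/n)^{k-1}\ge n(e/n)^k$ points of its support. These points lie in $S$.
\end{IEEEproof}

If $g$ is coprime to $n$, then $\{a:[ga-u]_n\le\gamma n\}$ is an arithmetic progression in $\ZZ_n$ with difference $g^{-1}$. The BCH bound says that a nonzero word with spectrum in one such progression has weight at least $(1-\gamma)n$. The next theorem allows several progressions with unrelated differences.

\begin{theorem}\label{th1}
Let $K\ge3$ be any integer, and put $\gamma=(5K)^{-K}$. Let $g_1,\dots,g_K$ be coprime to $n$, and let $u_1,\dots,u_K$ be integers. Suppose that $F:U\to\ff$ is nonzero, and that every $a\in\Spec(F)$ satisfies $[g_ia-u_i]_n\le\gamma n$ for some $i$. Then $\wt(F)\ge\gamma^Kn$.
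\end{theorem}

\begin{IEEEproof}
The claim is trivial if $\gamma n<1$. Otherwise $e=\lfloor\gamma n\rfloor+1$ satisfies $\gamma n<e\le2\gamma n$. By the inequality of arithmetic and geometric means, $\kappa_K\le(2K+5)^K$. For $K\ge3$ this is at most $\frac12(5K)^K$, so $\kappa_Ke\le n$. Lemmas \ref{l3} and \ref{l7} now give $\wt(F)\ge n(e/n)^K\ge\gamma^Kn$.
\end{IEEEproof}

From now on, $K$ is given by (\ref{eq1}) and $\ff=\Fqm$.

\begin{theorem}\label{th2}
Every nonzero $F\in\cT$ has weight at least $(5K)^{-K^2}n$. In particular, $d^\perp\ge(5K)^{-K^2}n$.
\end{theorem}

\begin{IEEEproof}
Put $\gamma=(5K)^{-K}$. If $\Theta\ge1/\gamma$, then Lemma \ref{l2} shows that Theorem \ref{th1} applies with $g_i=p^{\nu_i}$ and $u_i=0$. If $\Theta<1/\gamma$, then $n<\Theta^K<\gamma^{-K}$, and the claim is trivial.
\end{IEEEproof}

\section{The order of magnitude of the dual distance}\label{sec4}

\subsection{The lower bound}

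Lemma \ref{l7} removes one variable at a time. We now show that a small support yields separators for many variables in total. The Frobenius map lets us move them to the variables where they are needed.

In this subsection, coordinates of $U^K$ are indexed modulo $K$, and $\pi(y)=\prod_{i=1}^Ky_i^{p^{\nu_i}}$. We fix a nonzero $F\in\cT$ of weight $\rho n$, and let $S$ be the support of $G=F\circ\pi$. Thus $S$ is a union of cosets of $\ker\pi$, and $|S|=\rho n^K$.

\begin{lemma}\label{l8}
Let $b=\left\lceil n\max\left\{\frac{\rho}{K},\frac1{2p\Theta}\right\}\right\rceil$. Then $\dim V_S([0,b)^K)=b^K$.
\end{lemma}

\begin{IEEEproof}
At least one of the following cases holds.

Case 1. $K(b-1)<\rho n$. By Lemma \ref{l4}, a nonzero polynomial with exponents in $[0,b)^K$ has fewer than $|S|$ zeros in $U^K$.

Case 2. $2p\Theta(b-1)<n$. The set $S$ contains a coset of $\ker\pi$, and distinct characters of $\ker\pi$ are linearly independent. So it suffices to show that $v=0$ whenever $y^v$ is trivial on $\ker\pi$ and all $|v_i|\le b-1$.

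Put $Q_i=p^{\nu_{i+1}-\nu_i}\le p\Theta$. For $x\in U$, the point with $y_i=x^{Q_i}$, $y_{i+1}=x^{-1}$ and all other coordinates $1$ lies in $\ker\pi$. Hence $v_{i+1}\equiv Q_iv_i\pmod n$. The two sides differ by at most $2p\Theta(b-1)<n$, so they are equal. Going once around the indices gives $v_i=p^Mv_i$, and so $v=0$.
\end{IEEEproof}

\begin{lemma}\label{l9}
For each $0\le s<K$ there is a map $\psi_s:U^K\to U^K$ with $\pi\circ\psi_s=\pi$ and the following property. If $B\in\ff^S$ is a $(J,e,t)$-separator, then there is a $(J+s,e,pt)$-separator on $S$ with the same zeros as $B\circ\psi_s$.
\end{lemma}

\begin{IEEEproof}
Let the $i$-th coordinate of $\psi_s(y)$ be $y_{i+s}^{p^{\nu_{i+s}-\nu_i}}$. The residue of $p^{\nu_i}$ modulo $n$ has period $K$ in $i$, so $\pi\circ\psi_s=\pi$. In particular, $\psi_s(S)\subseteq S$.

We have $\nu_{i+s}-\nu_i=\nu_s+\sigma_i$ with $\sigma_i\in\{0,1\}$. Let $\tau$ be the inverse of the automorphism $x\mapsto x^{p^{\nu_s}}$ of $\ff$. The operation $B\mapsto\tau\circ B\circ\psi_s$ on $\ff^S$ is additive, and sends $cy^v$ to $\tau(c)\prod_iy_{i+s}^{p^{\sigma_i}v_i}$. Therefore $\tau\circ B\circ\psi_s$ is a $(J+s,e,pt)$-separator, with the sets $p^{\sigma_i}X_i^0$ and $p^{\sigma_i}X_i^1$ in position $i+s$.
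\end{IEEEproof}

\begin{theorem}\label{th3}
Every nonzero $F\in\cT$ satisfies
\begin{itemize}
\item[(i)] $\wt(F)\ge(3pK^2)^{-7K\ln K}\,n$;
\item[(ii)] $\wt(F)\ge(3pH)^{-7K\ln K}\,9^{-M/H}\,n$ for every integer $H\ge9$.
\end{itemize}
In particular, both bounds hold for $d^\perp$.
\end{theorem}

\begin{IEEEproof}
Let $H\ge9$ be an integer, and let $b$ be as in Lemma \ref{l8}. Put
\[
N=2pH,\qquad L=2p(H+1),\qquad e_k=2pbL^k\quad(k\ge0).
\]
Then $N(H+1)e_k=He_{k+1}$. Since $e_0\ge n/\Theta$, Lemmas \ref{l2} and \ref{l3} give $G\in\cD([K],e_0)$. Let $R\ge0$ be the least integer with $e_{R+2}>n$.

\emph{Step 1. Constructing separators.} We build spaces $W_k\subseteq V_S([0,He_k)^K)$ for $0\le k\le R$, starting from $W_0=V_S([0,b)^K)$.

Given $W_k$ with $k<R$, set $W=W_k$ and $J_k=\emptyset$. For $i=1,\dots,K$ in turn, form $W^+$ and $W^-$ as in Lemma \ref{l6}, with $z=y_i^{(H+1)e_k}$, and update $W$ as follows.
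\begin{itemize}
\item If $\dim W^-\ge\frac1H\dim W$, replace $W$ by $W^-$ and add $i$ to $J_k$. Put $X_i^0=[0,He_k)$ and $X_i^1=[(H+1)e_k,He_{k+1})$.
\item Otherwise, replace $W$ by $W^+$. Put $X_i^0=X_i^1=[0,He_{k+1})$.
\end{itemize}
Let $W_{k+1}$ be the space reached after the $K$ updates. Multiplication by $z$ changes only the $i$-th exponent. By induction on $i$, after the $i$-th update we therefore have
\[
W\subseteq V_S\big(X_1^{\xi_1}\times\dots\times X_i^{\xi_i}\times[0,He_k)^{K-i}\big)\quad\text{for all }\xi\in\{0,1\}^i.
\]
Thus $W_{k+1}\subseteq V_S([0,He_{k+1})^K)$, and every element of $W_{k+1}$ is a $(J_k,e_k,He_{k+1})$-separator.

\emph{Step 2. Counting dimensions.} Let $D=\sum_{k<R}|J_k|$ be the number of updates of the first kind. Each of them multiplies the dimension by at least $1/H\ge1/L$. By Lemma \ref{l6}, each of the other $KR-D$ updates multiplies it by at least $N(1-\frac1H)=L\frac{H-1}{H+1}$. Since $(\frac{H-1}{H+1})^H\ge\frac19$, Lemma \ref{l8} yields
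\[
\rho n^K=|S|\ge\dim W_R\ge(bL^R)^KL^{-2D}9^{-KR/H}.
\]
In particular, $W_R\ne0$. By the choice of $R$, we have $bL^R>n/(2pL^2)\ge9n/L^3$. Hence
\begin{equation}\label{eq4}
\rho\ge L^{-3K-2D}\,9^{K(1-R/H)}.
\end{equation}

\emph{Step 3. Proof that $D\le2K\ln K$.} Let $S_k\subseteq S$ be the set of points at which some element of $W_k$ is nonzero. Neither kind of update enlarges this set, so $S_0\supseteq\dots\supseteq S_R\ne\emptyset$. Fix $y^*\in S_R$.

For $\omega\in\ker\pi$, the substitution $y\mapsto\omega y$ acts on $\ff^S$ and multiplies each monomial by a constant. So it preserves $W_0$, and if it preserves $W$ then it preserves $W^+$ and $W^-$. Consequently, every $S_k$ is a union of cosets of $\ker\pi$. Since $\pi\circ\psi_s=\pi$, we get $\psi_s(y^*)\in S_k$ for all $s$ and $k$.

Suppose that $D>2K\ln K$. Then the set $I$ of all even indices in $[0,R)$, or the set $I$ of all odd ones, satisfies $\sum_{k\in I}|J_k|>K\ln K$. Choose $s_k\in[0,K)$ independently and uniformly for $k\in I$. The expected number of coordinates outside $\bigcup_{k\in I}(J_k+s_k)$ is
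\[
K\prod_{k\in I}\Big(1-\frac{|J_k|}K\Big)\le K\exp\Big(-\frac1K\sum_{k\in I}|J_k|\Big)<1.
\]
So we can fix the $s_k$ such that the sets $J_k+s_k$ cover $[K]$.

For $k\in I$, take an element of $W_{k+1}$ that is nonzero at $\psi_{s_k}(y^*)$. Lemma \ref{l9} turns it into a $(J_k+s_k,e_k,pHe_{k+1})$-separator $B_k$ on $S$ with $B_k(y^*)\ne0$. Since $k<R$,
\[
e_k+pHe_{k+1}\le e_{k+2}\le n.
\]
By Lemma \ref{l5}, multiplication by $B_k$ sends any function in $\cD(T,e_k)$ that vanishes outside $S$ into $\cD(T\setminus(J_k+s_k),e_{k+2})$. Apply this for $k\in I$ in increasing order, starting from $G$. Every coordinate is removed, so $G\prod_{k\in I}B_k=0$. But this product is nonzero at $y^*$, a contradiction.

\emph{Step 4. Conclusion.} We have $L\le3pH$ and $3K+2D\le7K\ln K$. So (\ref{eq4}) gives
\[
\rho\ge(3pH)^{-7K\ln K}\,9^{K(1-R/H)}.
\]
If $R\ge1$, then $e_{R+1}\le n$, and hence $L^{R+1}\le n/(2pb)\le\min\{\Theta,K/\rho\}$. As $L\ge p$, we always have $R\le M/K$, which proves (ii).

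For (i), take $H=K^2$. Then $L\ge5K$, while $K/\rho\le(5K)^{K^2+1}$ by Theorem \ref{th2}. Thus $R\le K^2=H$, and (i) follows.
\end{IEEEproof}

\subsection{The upper bound}

For the converse we use the familiar low-weight words of generalized Reed--Muller codes.

\begin{theorem}\label{th4}
Let $\lambda\mid q-1$ and $k=\left\lfloor\frac{m}{(q-1)(\epsilon m+1)}\right\rfloor$. Then $d^\perp\le q^{1-k}n$. If $k\ge1$, then $\cC^\perp$ contains a word of weight $(q-1)q^{m-k}/\lambda$.
\end{theorem}

\begin{IEEEproof}
We may assume $k\ge1$. Choose $\beta_1,\dots,\beta_k\in\Fqm$ linearly independent over $\Fq$, and put
\[
P(x)=\Tr(\beta_1x)^{q-1}\prod_{j=2}^k\big(1-\Tr(\beta_jx)^{q-1}\big).
\]
On $\Fqm^*$, this function takes the value $1$ at exactly $(q-1)q^{m-k}$ points and vanishes elsewhere.

Every exponent in the expansion of $P$ is a positive multiple of $q-1$, and is a sum of at most $k(q-1)$ powers of $q$. Carrying cyclically in base $q$ does not increase the number of summands. So modulo $q^m-1$ the exponent equals some $a\in[1,q^m)$ with at most $k(q-1)\le m/(\epsilon m+1)$ nonzero digits. The $m$ digits of $a$ then contain a cyclic run of at least $\epsilon m$ zeros. Rotating this run to the top gives $a\equiv q^ja'\pmod{q^m-1}$, where $\lambda\mid a'$ and
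\[
1\le a'\le q^{m-\epsilon m}-1\le\lambda(\delta-1).
\]

Choose $\omega\in\Fqm$ with $\Tr(\omega)=1$. On $\Fqm^*$ we have $P=\Tr(\omega P)$, and each term $\Tr(cx^{q^ja'})$ can be written as $\Tr(c'x^{a'})$. Hence $P(x)=\Tr(f(x^\lambda))$ with $f(0)=0$ and $\deg f\le\delta-1$. The map $x\mapsto x^\lambda$ from $\Fqm^*$ to $U$ is $\lambda$-to-one. By Lemma \ref{l1}, we obtain a word of $\cC^\perp$ of weight $(q-1)q^{m-k}/\lambda\le q^{1-k}n$.
\end{IEEEproof}

\begin{corollary}\label{cor1}
Fix $q$ and a divisor $\lambda$ of $q-1$, and let $n=(q^m-1)/\lambda$ with $m\ge2$.
\begin{itemize}
\item[(i)] If $\delta\le n/q$, then
\[
\Big(\frac{1}{2(q-1)\epsilon}-2\Big)\ln q\ \le\ \ln\frac n{d^\perp}\ \le\ 7K\ln K\,\ln(3pK^2).
\]
\item[(ii)] A sequence of these codes with $m\to\infty$ has $\liminf d^\perp/n>0$ if and only if $\limsup\frac{\log\delta}{\log n}<1$.
\item[(iii)] If $m\to\infty$ and $\frac{\log(n/\delta)}{\log\log n}\to\infty$, then $d^\perp=n^{1-o(1)}$.
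\end{itemize}
\end{corollary}

\begin{IEEEproof}
(i) Here $\epsilon m\ge1$, so the integer $k$ of Theorem \ref{th4} is at least $\frac1{2(q-1)\epsilon}-1$. The right-hand inequality is Theorem \ref{th3}(i).

(ii) We have $\epsilon=1-\frac{\log\delta}{\log n}+o(1)$. If $\liminf\epsilon>0$, apply Theorem \ref{th2}. If $\epsilon\to0$ along a subsequence, then $k\to\infty$ in Theorem \ref{th4}.

(iii) The hypothesis gives $K=o(m/\log m)$, so $K\ln K=o(m)$. For each fixed $H$, Theorem \ref{th3}(ii) yields $\liminf\frac{\log d^\perp}{\log n}\ge1-\frac{\ln9}{H\ln p}$. Now let $H\to\infty$.
\end{IEEEproof}

\begin{example}
Let $q=2$, $\lambda=1$, $m=3h$ with $h\ge4$, and $\delta=2^{2h}\approx n^{2/3}$. The Carlitz--Uchiyama bound is negative, and Sidel'nikov's bound gives $d^\perp\ge2^h\approx n^{1/3}$. Here $h<\epsilon m<h+1$, so $K\le6$ and $k\ge2$. Theorems \ref{th2} and \ref{th4} give $30^{-36}n\le d^\perp\le(n+1)/4$.
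\end{example}

\section{The weight distribution of BCH codes and the decoding of their duals}\label{sec5}

In this section $\lambda$ is again arbitrary. Put
\[
c=\max\big\{(5K)^{-K^2},\ (3pK^2)^{-7K\ln K}\big\}.
\]
The space $\cT$ contains the constants in $\Fq$. By Theorems \ref{th2} and \ref{th3}, a nonconstant $F\in\cT$ therefore takes each value at most $(1-c)n$ times. This applies to every nonzero word of $\cC^\perp$, because its spectrum does not contain $0$.

\begin{remark}
Let $q=p$, let $\zeta_p$ be a primitive complex $p$-th root of unity, and let $F\in\cT$ be nonconstant. At least $cn^2$ ordered pairs $(x,x')$ have $F(x)\ne F(x')$. Expanding the squared modulus and using $1-\cos(2\pi/p)\ge8/p^2$ gives
\[
\Big|\sum_{x\in U}\zeta_p^{F(x)}\Big|\le\Big(1-\frac{4c}{p^2}\Big)n.
\]
In fixed characteristic, this saves a constant factor in the character sum over $\ff_{p^m}^*$ of any polynomial of degree at most $p^{(1-\Omega(1))m}$ whose trace is not constant.
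\end{remark}

\subsection{The weight distribution}

We follow the classical argument with Krawtchouk polynomials (cf. \cite{kfl,krl}), using the new bound on the dual weights.

\begin{theorem}\label{th5}
Let $r=n-\dim\cC\le m(\delta-1)$. Let $A_i$ be the number of words of weight $i$ in a coset of $\cC$, possibly $\cC$ itself. If $\min\{i,n-i\}\ge6c^{-1}r\ln q$, then
\[
A_i=q^{-r}\binom ni(q-1)^i\,(1+E_i),\qquad\text{where }|E_i|\le q^{-r}.
\]
\end{theorem}

\begin{IEEEproof}
Let $P_i(w)$ be the coefficient of $z^i$ in $(1+(q-1)z)^{n-w}(1-z)^w$, and let $\chi$ be a nontrivial additive character of $\Fq$. For the coset $v+\cC$, orthogonality of characters gives
\begin{equation}\label{eq5}
A_i=q^{-r}\sum_{F\in\cC^\perp}\chi(-F\cdot v)\,P_i(\wt(F)).
\end{equation}
The word $F=0$ contributes the main term, since $P_i(0)=\binom ni(q-1)^i$.

Let $w$ be the weight of a nonzero word of $\cC^\perp$. Put $\beta=i/n$ and $\mu=\min\{i,n-i\}$. We apply Cauchy's estimate on the circle $|z|=\frac{\beta}{(q-1)(1-\beta)}$, together with $\binom ni\beta^i(1-\beta)^{n-i}\ge\frac1{n+1}$. This gives
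\[
\frac{|P_i(w)|}{P_i(0)}\le(n+1)\max_{|\zeta|=1}\ |1-\beta+\beta\zeta|^{n-w}\Big|1-\beta-\frac{\beta\zeta}{q-1}\Big|^w.
\]

Case 1. $q\ge3$. The maximum is at most $(1-\beta/2)^w\le\exp(-c\mu/2)$.

Case 2. $q=2$. We have $|1-\beta\pm\beta\zeta|^2=1-2\beta(1-\beta)(1\mp\operatorname{Re}\zeta)$. Since $cn\le w\le n-cn$, the maximum is at most $\exp(-2\beta(1-\beta)cn)\le\exp(-c\mu)$.

In both cases the maximum is at most $q^{-3r}$. The cyclotomic coset of $1$ has size $m$, so $n+1\le q^m\le q^r$. Summing over the $q^r-1$ nonzero words in (\ref{eq5}) gives $|E_i|\le q^{-r}$.
\end{IEEEproof}

For fixed $q$ and $\epsilon$ bounded below, the theorem leaves out only $O(\delta\log n)$ weights at either end. At the lower end this is optimal up to a factor $O(\log n)$, since $\cC$ has no nonzero word of weight less than $\delta$.

\subsection{Decoding the dual code}

Theorem \ref{th1} supplies what is needed for decoding by error location in the manner of Pellikaan \cite{pel}.

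\begin{theorem}\label{th6}
Any pattern of fewer than $2^{-K}(5K)^{-2K^2}n$ errors in a word of $\cC^\perp$ can be corrected with $O(n^3)$ operations in $\Fqm$.
\end{theorem}

\begin{IEEEproof}
Put $\gamma=(5K)^{-K}$ and $\beta=(\gamma/2)^K$, so that the number of errors is $w<\beta\gamma^Kn$. If $\Theta<2/\gamma$, then $\beta n<1$ and $w=0$. So assume that $\Theta\ge2/\gamma$.

Cut the real interval from $0$ to $n$ into $2/\gamma$ equal parts. Sort the elements $a\in\ZZ_n$ according to the parts that contain $[p^{\nu_1}a]_n,\dots,[p^{\nu_K}a]_n$, and let $\Gamma$ be a largest class. Then $|\Gamma|\ge\beta n$, and there are integers $u_i$ with $[p^{\nu_i}a-u_i]_n\le\gamma n/2$ for all $a\in\Gamma$ and all $i$.

Let $\mathcal A$ be the space of functions $U\to\Fqm$ with spectrum in $\Gamma$. Let $\mathcal E$ be the space of those with spectrum in
\[
\{a:\ [p^{\nu_i}a-u_i]_n\le\gamma n\text{ for some }i\}.
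\]
By Lemma \ref{l2}, we have $AF\in\mathcal E$ for all $A\in\mathcal A$ and $F\in\cC^\perp$. By Theorem \ref{th1}, every nonzero element of $\mathcal E$ has weight at least $\gamma^Kn>w$.

Let $Y=F+E$ be received, where $F\in\cC^\perp$ and $\wt(E)=w$. Compute the space $\mathcal L=\{A\in\mathcal A:AY\in\mathcal E\}$ and the set $Z$ of its common zeros. By the preceding paragraph, $\mathcal L=\{A\in\mathcal A:AE=0\}$. Hence $Z$ contains every error position, and the restriction of $\mathcal A$ to $Z$ has dimension $\dim\mathcal A-\dim\mathcal L\le w$.

The code $\mathcal A$ is cyclic of dimension $|\Gamma|$. By averaging over the cyclic shifts of one information set, we find an information set that meets $Z$ in at least $\beta|Z|$ points. Thus $\beta|Z|\le w$, and so $|Z|<\gamma^Kn\le d^\perp$. It follows that $F$ is the only word of $\cC^\perp$ that agrees with $Y$ outside $Z$. Both $\mathcal L$ and $F$ are found by solving linear systems with at most $n$ equations and $n$ unknowns.
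\end{IEEEproof}

\section{Conclusion}\label{sec6}

For fixed $q$ and $\lambda\mid q-1$, the duals of narrow-sense BCH codes of length $n=\frac{q^m-1}{\lambda}$ have linear minimum distance exactly when $\delta\le n^{1-\Omega(1)}$. Throughout this range, the BCH codes have asymptotically binomial weight distributions, and their duals can be decoded efficiently from a constant fraction of errors.

Three questions remain open. The first is whether the factor $\log^2K$ between the two bounds of Corollary \ref{cor1}(i) can be removed. The second is whether $d^\perp=n^{1-o(1)}$ holds for all $\delta=o(n)$. Corollary \ref{cor1}(iii) stops just short of the codes of constant rate, for which $\delta$ has order $n/\log n$. The third is to find the limit of $d^\perp/n$ for fixed $\epsilon<\frac12$, if it exists. For binary codes, the words of Theorem \ref{th4} are natural candidates for the minimum weight.

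\begin{thebibliography}{99}

\bibitem{ari} E. Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 7, pp. 3051--3073, 2009.

\bibitem{al} D. Augot and F. Levy-dit-Vehel, ``Bounds on the minimum distance of the duals of BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 4, pp. 1257--1260, 1996.

\bibitem{bln} M. Bafna, A. Li, and Q. T. Nguyen, ``Good quantum locally testable codes from product expansion,'' arXiv:2609.26735, 2026.

\bibitem{cu} L. Carlitz and S. Uchiyama, ``Bounds for exponential sums,'' \emph{Duke Math. J.}, vol. 24, pp. 37--41, 1957.

\bibitem{chlt} Y. Chen, M. M.-Y. Huang, Y. Liu, and E.-C. Tang, ``Cubical sheaf complexes with constant expansion with applications to asymptotically good qLTCs,'' arXiv:2609.28028, 2026.

\bibitem{del} P. Delsarte, ``On subfield subcodes of modified Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 5, pp. 575--576, 1975.

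\bibitem{gj} W. Gay and F. G. Jeronimo, ``Asymptotically good quantum locally testable codes,'' arXiv:2609.20780, 2026.

\bibitem{gdl} B. Gong, C. Ding, and C. Li, ``The dual codes of several classes of BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 2, pp. 953--964, 2022.

\bibitem{kal} G. Kalachev, ``High-dimensional expansion of product codes is stronger than robust and agreement testability,'' arXiv:2308.02889, 2023.

\bibitem{kfl} T. Kasami, T. Fujiwara, and S. Lin, ``An approximation to the weight distribution of binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, no. 6, pp. 769--780, 1985.

\bibitem{kl} T. Kaufman and S. Lovett, ``New extension of the Weil bound for character sums with applications to coding,'' in \emph{Proc. 52nd IEEE Symp. Foundations of Computer Science}, 2011, pp. 788--796.

\bibitem{kop} S. Kopparty, ``Recovering polynomials over finite fields from noisy character values,'' arXiv:2601.07137, 2026.

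\bibitem{krl} I. Krasikov and S. Litsyn, ``On spectra of BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, no. 3, pp. 786--788, 1995.

\bibitem{ldv} F. Levy-dit-Vehel, ``Bounds on the minimum distance of the duals of extended BCH codes over $\ff_p$,'' \emph{Appl. Algebra Engrg. Comm. Comput.}, vol. 6, pp. 175--190, 1995.

\bibitem{ms} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. Amsterdam: North-Holland, 1977.

\bibitem{pel} R. Pellikaan, ``On decoding by error location and dependent sets of error positions,'' \emph{Discrete Math.}, vol. 106/107, pp. 369--381, 1992.

\bibitem{ps} A. Polishchuk and D. A. Spielman, ``Nearly-linear size holographic proofs,'' in \emph{Proc. 26th ACM Symp. Theory of Computing}, 1994, pp. 194--203.

\bibitem{sch} J. T. Schwartz, ``Fast probabilistic algorithms for verification of polynomial identities,'' \emph{J. ACM}, vol. 27, no. 4, pp. 701--717, 1980.

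\bibitem{sid} V. M. Sidel'nikov, ``Weight spectrum of binary Bose--Chaudhuri--Hocquenghem codes,'' \emph{Probl. Inf. Transm.}, vol. 7, no. 1, pp. 11--17, 1971.

\bibitem{voloch} J. F. Voloch, ``On the duals of binary BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 5, pp. 2050--2051, 2001.

\bibitem{zhu} S. Zhu, Z. Sun, and X. Kai, ``A class of narrow-sense BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 8, pp. 4699--4714, 2019; arXiv:1902.04372.

\end{thebibliography}

\end{document}
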